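# Dilation of roots of unity and the metaplectic Casselman–Shalika formula in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buciumas and Patnaik identify the spherical Whittaker module of an $\ell$-fold metaplectic cover with an enriched Grothendieck group of a quantum group. They assume that $\ell$ exceeds the Coxeter number and is KL-good, and that the quantum group is of adjoint type. We prove the quantum half of their theorem without these three hypotheses, and show that the structure constants are Poincaré polynomials of Ext groups. The main step is a dilation theorem, valid over any field: the representation category at a root of unity is a direct summand of the category at a root of unity of multiple order.

## 1. Results

### 1.1 Notation and quoted facts

Let $\Phi$ be an irreducible root system with simple roots $\alpha_1,\dots,\alpha_r$, Weyl group $W$, root lattice $Q$, weight lattice $X$ and dominant weights $X_+$. Put $d_\alpha=(\alpha,\alpha)/2$, normalized to be $1$ on short roots.

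Let $k$ be a field and $\zeta\in k^\times$ a root of unity. Let $\ell$ be the order of $\zeta^2$, and put $\ell_\alpha=\ell/\gcd(\ell,d_\alpha)$ and $\ell_i=\ell_{\alpha_i}$. Then $\Phi_\ell=\{\ell_\alpha\alpha\}$ is a root system with base $\{\ell_i\alpha_i\}$. Denote its root and weight lattices by $Q_\ell\subset X_\ell$, and its Weyl characters by $\chi_\gamma$. The group $W_\ell=W\ltimes Q_\ell$ acts on $X$ by the dot action. Its reflections are
$$s_{\alpha,n}\cdot\lambda=\lambda-(\langle\lambda+\rho,\alpha^\vee\rangle-n\ell_\alpha)\alpha\qquad(\alpha>0,\ n\in\mathbb Z).$$

Let $\mathcal C_\zeta$ be the category of finite-dimensional $X$-graded modules over Lusztig's quantum group at $\zeta$. Its simple, Weyl, dual Weyl and indecomposable tilting modules are $L_\lambda,\Delta_\lambda,\nabla_\lambda,T_\lambda$. We use the standard theory of induction from a Borel subalgebra, which holds for all $k$ and $\zeta$ [APW, An1, RH]. It includes the linkage principle, Kempf vanishing, the tensor identity, the rank one computations, and the fact that restriction to a Borel subalgebra preserves Ext groups.

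**The Fock space.** Let $\mathcal F$ be the $\mathbb Z[t^{\pm1}]$-module generated by symbols $|\lambda\rangle$, $\lambda\in X$, with the following relations. Suppose $a=\langle\lambda+\rho,\alpha_i^\vee\rangle\ge0$ has residue $j\in[0,\ell_i)$ modulo $\ell_i$. If $a=0$, then $|\lambda\rangle=0$. If $a>0$, then
$$|s_i\cdot\lambda\rangle=\begin{cases}-|\lambda\rangle& j=0,\\ t|\lambda\rangle&a<\ell_i,\\ t|\lambda\rangle-|\lambda-j\alpha_i\rangle+t|s_i\cdot(\lambda-j\alpha_i)\rangle&\text{otherwise.}\end{cases}\tag{1}$$

We quote three facts [LT, LRS, LR], which are also recalled in [BP, §3].

* **(F1)** The $|\lambda\rangle$ with $\lambda\in X_+$ form a basis. The rule $|\lambda\rangle\star\sum c_\nu e^\nu=\sum c_\nu|\lambda+\nu\rangle$ defines an action of $\mathbb Z[X_\ell]^W$.
* **(F2)** The canonical basis vector $G_\lambda\in|\lambda\rangle+\sum_{\mu<\lambda}t\mathbb Z[t]|\mu\rangle$ is supported on $W_\ell\cdot\lambda$. Let $\eta$ lie in the closed antidominant fundamental alcove, with stabilizer $W_\eta$. Let $x,y$ be minimal in their $W_\eta$-cosets, with $x\cdot\eta,\,y\cdot\eta\in X_+$. The coefficient of $|y\cdot\eta\rangle$ in $G_{x\cdot\eta}$ is
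$$t^{l(x)-l(y)}\sum_{z\in W_\eta}(-1)^{l(z)}P_{yz,x}(t^{-2}),$$
where $P$ denotes Kazhdan–Lusztig polynomials.
* **(F3)** We have $G_{\lambda}\star\chi_\gamma=G_{\lambda+\gamma}$ if $\lambda$ is restricted, that is, if $0\le\langle\lambda,\alpha_i^\vee\rangle<\ell_i$ for all $i$.

The papers [LRS, LR] take $\ell_\alpha$ constant and write $-t^{1/2}$ for our $t$. Their results cover our case, because $\lambda+\rho\mapsto\ell(\lambda+\rho)$ identifies $\mathcal F$ with a direct summand of their level $\ell$ Fock space for $\Phi_\ell$.

The Lascoux–Leclerc–Thibon coefficients are defined by $|\mu\rangle\star\chi_\gamma=\sum_\eta Q^\gamma_{\eta,\mu}(t)|\eta\rangle$.

**The enriched Grothendieck group.** Let $k=\mathbb C$. For dominant $\gamma\in X_\ell$, the module $V_\gamma=L_\gamma$ is a Frobenius pullback with character $\chi_\gamma$. Tensor products of such modules are direct sums of such modules, and $L_\lambda\otimes V_\gamma=L_{\lambda+\gamma}$ for restricted $\lambda$. These facts hold for every $\zeta$ [Ne].

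For $Y\in D^b(\mathcal C_\zeta)$ put
$$p(Y)=\sum_{\mu\in X_+}\sum_i\dim\operatorname{Hom}(\Delta_\mu,Y[i])\,t^i|\mu\rangle\in\mathcal F.$$
Give $t^i|\mu\rangle$ the parity $i+\pi(\mu)$, where
$$\pi(\mu)=\sum_{\alpha>0}\lceil\langle\mu+\rho,\alpha^\vee\rangle/\ell_\alpha\rceil.$$
In the notation of (F2), $\pi(x\cdot\eta)=l(x)$.

Call $Y$ *pure* if $p(Y)$ is homogeneous. The map $p$ is additive on triangles of pure objects of equal parity. A pure object is an iterated extension of objects $\nabla_\mu[-i]$ of the same parity [CPS, Theorem 2.4]. Thus $p$ identifies the enriched Grothendieck group $K_0^R(\mathcal C_\zeta)$ of [CPS] with $\mathcal F$. The map $\mathfrak q$ of [BP] is $p^{-1}$, with $t=\tau^{-1}$.

### 1.2 Previous results

The main theorem of [BP] has two parts.

1. Part (1) identifies a Gauss sum twist of the Fock space with the spherical Whittaker module of a metaplectic cover.
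2. Part (2) asserts that $\mathfrak q(G_\lambda)=[L_\lambda]$ and that $\mathfrak q$ intertwines $\star\chi_\gamma$ with $\otimes V_\gamma$. It assumes adjoint type, $\ell$ larger than the Coxeter number, and $\ell$ KL-good.

The input for part (2) is a theorem of Ko.

> **Ko's theorem** [Ko, Theorem 4.10; BP, §7.5]. Let $k=\mathbb C$. If the order of $\zeta$ is KL-good, meaning that the Kazhdan–Lusztig functor [KL] is an equivalence, then $p(L_\lambda)=G_\lambda$ for all $\lambda\in X_+$. For each $\Phi$, all sufficiently large orders are KL-good [Ko, §2.2].

Since $p$ is not additive on all exact sequences, the operation $[Y]\mapsto[Y\otimes V_\gamma]$ on $K_0^R$ needs the additional fact that $\otimes V_\gamma$ preserves purity. This is not proved in [BP]. For the principal block at good odd order above the Coxeter number, it can be read off from [ABG].

Two later results bear on the hypotheses.

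* Losev [Lo] describes the integral blocks of quantum category $\mathcal O$ over $\mathbb C$ by the affine Hecke category. He assumes odd order, prime to $3$ in type $G_2$, with no lower bound. He lists even order and positive characteristic as expected extensions.
* McRae [Mc] proves rigidity of the Kazhdan–Lusztig category at all negative levels. Rigidity is the source of the bounds in [KL], so this offers another route to Theorem B(1) below. It does not address positive characteristic or Theorem B(2), and we do not use it.

### 1.3 New results

**Theorem A (dilation).** *Let $k$ be any field and $m\geq 1$ an integer. Let $\zeta,\xi\in k^\times$ be roots of unity with $\ell_\alpha(\xi)=m\,\ell_\alpha(\zeta)$ for all roots $\alpha$. Put $\lambda'=m(\lambda+\rho)-\rho$. Then there is a $k$-linear equivalence of $\mathcal C_\zeta$ with a direct summand of $\mathcal C_\xi$ that sends*
$$L_\lambda,\ \Delta_\lambda,\ \nabla_\lambda,\ T_\lambda\quad\text{to}\quad L_{\lambda'},\ \Delta_{\lambda'},\ \nabla_{\lambda'},\ T_{\lambda'}.$$

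There is no condition on the type, the characteristic, or the size or parity of $\ell$. The case $\zeta=1$ is the known equivalence with the Steinberg linkage class (see [An2]). Related equivalences in type A appear in [CM].

**Theorem B.** *Let $\zeta$ be any complex root of unity.*

1. *For all $\lambda\in X_+$ we have $p(L_\lambda)=G_\lambda$.*
2. *If $Y$ is pure, then $Y\otimes V_\gamma$ is pure and $p(Y\otimes V_\gamma)=p(Y)\star\chi_\gamma$. In particular,*
$$\sum_i\dim\operatorname{Ext}^i(\Delta_\eta,\nabla_\mu\otimes V_\gamma)\,t^i=Q^\gamma_{\eta,\mu}(t).$$

The category for any other isogeny type is the direct summand of $\mathcal C_\zeta$ with weights in the corresponding sublattice of $X$. Hence **part (2) of the main theorem of [BP] holds for every $\ell\ge1$ and every isogeny type.**

Part (1) of that theorem needs no lower bound on $\ell$, and we use it unchanged. Combining it and [BP, §4.4] with Theorem B gives the following function-level form of Lysenko's conjecture [Ly, Conjecture 11.2.4].

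**Corollary C.** *Let $\widetilde G$ be an $\ell$-fold cover as in part (1) of [BP], attached to the primitive quadratic form. Let $\Phi$ be the coroot system of $G$ and let $\zeta=e^{\pi i/\ell}$. In the notation of [BP],*
$$\widetilde{\mathscr J}_\mu\star\widetilde c_\gamma=\sum_\eta\operatorname{sp}\Big(\frac{\kappa(\eta)}{\kappa(\mu)}\sum_i\dim\operatorname{Ext}^i(\Delta_\eta,\nabla_\mu\otimes V_\gamma)\,\tau^{-i}\Big)\widetilde{\mathscr J}_\eta .$$
*Here $\kappa$ is their product of Gauss sum parameters and $\operatorname{sp}$ is their $p$-adic specialization.*

For example, this applies to the covers of $G_2$, $F_4$ and $E_8$ of every degree, including the double covers.

**Method.** We deform category $\mathcal O$ for Gaitsgory's mixed quantum group [Ga], and describe its modules with a Verma flag by data that are invariant under dilation. Localization at height one primes comes from [AJS, Fi]. Deforming both the weight and the quantum parameter, and applying Whittaker coinvariants, comes from [Lo]. The ingredient that removes all restrictions is Proposition 4, an elementary statement about singular vectors. Theorem B(2) uses a separate positivity argument.

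## 2. The deformed category

### 2.1 The mixed quantum group

Let $\mathcal A=\mathbb Z[v^{\pm1}]$ and $v_i=v^{d_{\alpha_i}}$. We use Lusztig's algebra $\mathbf f$, its generators $\theta_i$ and its divided power form $\mathbf f_{\mathcal A}$ [Lu]. It carries a bilinear form with $(\theta_i,\theta_i)=(1-v_i^{-2})^{-1}$, for which the twisted coproduct is adjoint to the product.

Let $A\subset\mathbf f$ be the lattice dual to $\mathbf f_{\mathcal A}$. It is a $Q_+$-graded subalgebra containing $f_i=(1-v_i^{-2})\theta_i$. A PBW basis of $\mathbf f_{\mathcal A}$ is orthogonal, and its norms are inverses of products of factors $1-v^{-2a}$ with $a>0$ [Lu, 38.2.3, 41.1]. So $A\subset\mathbf f_{\mathcal A}$, and the two agree over any field in which $v$ is not a root of unity.

By the formulas of [Lu, 3.1, 3.3],
$$H=A^-\otimes\mathcal A[K_1^{\pm1},\dots,K_r^{\pm1}]\otimes\mathbf f^+_{\mathcal A}$$
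is a Hopf subalgebra of Lusztig's integral form. Here $K_i$ is Lusztig's $\tilde K_i$.

Let $D_i^{(n)}$ and $D_i'^{(n)}$ be the operators on $A$ adjoint to right and left multiplication by $\theta_i^{(n)}$, respectively. They commute with each other, and $D_i^{(a)}D_i^{(b)}$ is a multiple of $D_i^{(a+b)}$. Below, $v^\bullet$ denotes a power of $v$ that depends only on the indices and on the degrees of the elements of $A$ involved. The formula for the coproduct of $\theta_i^{(n)}$ gives, for homogeneous $x,y$,
$$D_i^{(n)}(xy)=\sum_{a+b=n}v^\bullet\,D_i^{(a)}(x)\,D_i^{(b)}(y).\tag{2}$$

For $x\in A_\nu$ with $\nu=\sum\nu_i\alpha_i$, define
$$\psi(x)=(x,\theta_1^{(\nu_1)}\cdots\theta_r^{(\nu_r)}).$$
The coproduct of this ordered monomial is the sum, over $\nu'+\nu''=\nu$, of the tensor products of the ordered monomials of degrees $\nu'$ and $\nu''$. Each term carries a power of $v$ whose exponent is bilinear in $\nu',\nu''$. So there is an integral bilinear form $\omega$ on $Q$ with
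$$\psi(xy)=v^{\omega(|x|,|y|)}\psi(x)\psi(y),\qquad\psi(f_i)=1.\tag{3}$$

Consider a Verma module whose highest vector $\mathbf 1$ satisfies $K_i\mathbf 1=\sigma_i\mathbf 1$. By [Lu, 3.1.6], $E_i$ acts on $A\mathbf 1$ as $v_i^{-1}(K_iD_i'^{(1)}-\sigma_i^{-1}D_i^{(1)})$. The two summands commute up to $v_i^2$, so the quantum binomial theorem gives
$$E_i^{(n)}x\mathbf 1=\sum_{a+b=n}(-1)^bv^\bullet\sigma_i^{a-b}\,(D_i'^{(a)}D_i^{(b)}x)\mathbf 1.\tag{4}$$
We also need the rank one formula
$$E_i^{(a)}f_i^n\mathbf 1=v_i^{-a}{n\brack a}_i\prod_{j=1}^a(\sigma_iv_i^{j-n}-\sigma_i^{-1}v_i^{n-j})\,f_i^{n-a}\mathbf 1\qquad(a\le n).\tag{5}$$
These are identities over $\mathcal A[\sigma_i^{\pm1}]$, so they hold under every specialization.

### 2.2 Category $\mathcal O$

Let $R=k[[u-1,z_1-1,\dots,z_r-1]]$, with fraction field $K$. As $\ell$ is invertible in $k$, we can make $R$ an $\mathcal A$-algebra by
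$$v=\zeta u^{1/\ell}.$$
Put $\operatorname{ht}\lambda=\langle\lambda+\rho,2\rho^\vee\rangle$. Let $\mathcal O^{\le c}$ be the category of $X$-graded $H_R$-modules whose weights have height at most $c$, and on which $K_i$ acts in weight $\lambda$ by $z_iv^{(\lambda,\alpha_i)}$. Let $\mathcal O=\bigcup_c\mathcal O^{\le c}$.

Write $M(\lambda)=A_R\mathbf 1_\lambda$ for the Verma module. For an $R$-algebra $S$, let $\mathcal O_S^\Delta$ be the category of modules with a finite filtration by modules $M_S(\lambda)=M(\lambda)\otimes_RS$. Such a flag can be ordered so that heights weakly decrease from submodule to quotient. A weight vector is *singular* if all $E_i^{(n)}$ with $n>0$ kill it.

On $\mathcal O^{\le c}$, the functor $N\mapsto N_\lambda$ is represented by a module $P^c(\lambda)$ induced from a truncation of $\mathbf f_R^+$. These modules are compact projective generators and lie in $\mathcal O_R^\Delta$. By the horseshoe lemma, every object of $\mathcal O_R^\Delta\cap\mathcal O^{\le c}$ is a quotient of a finite sum of them, with kernel in $\mathcal O_R^\Delta$.

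For $\alpha=\sum n_i\alpha_i$ put $z_\alpha=\prod z_i^{n_i}$. For a reflection $s=s_{\alpha,n}$ put
$$y_s=z_\alpha u^{nd_\alpha\ell_\alpha/\ell},\qquad h_s=y_s^2-1.\tag{6}$$
The exponent of $u$ is an integer.

The elements $h_s$ are pairwise coprime. Indeed, $h_s$ is a unit times $y_s-1$, or is $(y_s-1)^2$ in characteristic $2$. The monomial $y_s$ belongs to a basis of the group of Laurent monomials in $u,z_1,\dots,z_r$. So $R/(y_s-1)$ is a power series ring, and the only monomials equal to $1$ in it are the powers of $y_s$. No other $y_{s'}$ is such a power.

Let $\mathsf P$ be Kostant's partition function. The Shapovalov map $M(\lambda)_{\lambda-\nu}\to\operatorname{Hom}_R(\mathbf f_{R,\nu},R)$ has determinant
$$\text{unit}\cdot\prod_{\alpha>0,\ j\ge1}\big(z_\alpha^2v^{2d_\alpha(\langle\lambda+\rho,\alpha^\vee\rangle-j)}-1\big)^{\mathsf P(\nu-j\alpha)}.$$
For the universal Verma module, this is [DK, Proposition 1.9] up to a monomial in the $\sigma_i$ and a factor in $\mathbb Q(v)$. That factor is a unit of $\mathcal A$: by (4), the coefficient of the highest monomial in the $\sigma_i$ is, up to a unit, the determinant of the perfect pairing $A_\nu\times\mathbf f_{\mathcal A,\nu}\to\mathcal A$.

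Discarding units of $R$, the determinant in weight $\mu$ is
$$\prod_{s:\ s\cdot\lambda<\lambda}h_s^{\mathsf P(s\cdot\lambda-\mu)}.\tag{7}$$

In particular each $M_K(\lambda)$ is simple. Moreover $\mathcal O_K^\Delta$ is semisimple. For if $\lambda$ is a weight of maximal height in $N$, nondegeneracy shows that the largest submodule of $N$ with zero $\lambda$-weight space is a complement to $M(\lambda)\otimes N_\lambda$.

From now on $\mathfrak p$ denotes a height one prime of $R$, and $\operatorname{val}$ denotes its valuation.

**Lemma 1.** *The module $M(\lambda)\otimes K/R_{\mathfrak p}$ has no nonzero singular vector of weight $\mu<\lambda$ unless $\mu=s\cdot\lambda$ with $h_s\in\mathfrak p$. In that case its singular vectors of weight $\mu$ form an $R_{\mathfrak p}$-module of length $\operatorname{val}(h_s)$.*

*Proof.* Let $N$ be the largest submodule with $N_\lambda=0$. It contains all the singular vectors in question. The space $N_\mu$ is the kernel of the Shapovalov map tensored with $K/R_{\mathfrak p}$, so its length is the valuation of (7). Thus $N=0$ unless $h_s\in\mathfrak p$ for some $s$ with $s\cdot\lambda<\lambda$.

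Such an $s$ is unique, and then $N_\mu$ has length $\operatorname{val}(h_s)\mathsf P(s\cdot\lambda-\mu)$. So $N_{s\cdot\lambda}$ consists of singular vectors. The determinants (7) for $M(s\cdot\lambda)$ are units in $R_{\mathfrak p}$, so all singular vectors of $M(s\cdot\lambda)\otimes N_{s\cdot\lambda}$ lie in its top weight space. The natural map from this module to $N$ is therefore injective. It is bijective by comparing lengths. ∎

Let $S$ be $R$ or $R_{\mathfrak p}$. An extension of $N\in\mathcal O_S^\Delta$ by $M_S(\lambda)$ splits over $K$. It is therefore the pullback of
$$0\to M_S(\lambda)\to M(\lambda)\otimes K\to M(\lambda)\otimes K/S\to0\tag{8}$$
along some map $N\to M(\lambda)\otimes K/S$. There are no nonzero maps between distinct Verma modules over $S$, and $K/R$ embeds in $\bigoplus_{\mathfrak p}K/R_{\mathfrak p}$. So Lemma 1 gives two decompositions.

* The category $\mathcal O_{R_{\mathfrak p}}^\Delta$ decomposes according to the classes $\{\lambda,s\cdot\lambda\}$ if $h_s\in\mathfrak p$, and according to single weights if $\mathfrak p$ contains no $h_s$.
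* The category $\mathcal O_R^\Delta$ decomposes according to the $W_\ell$-orbits $\Lambda\subset X$. Applying this to the projective generators gives $\mathcal O=\bigoplus_\Lambda\mathcal O(\Lambda)$.

In particular, a nonzero map $M_k(\mu)\to M_k(\lambda)$ forces $\mu\in W_\ell\cdot\lambda$.

## 3. Singular vectors

In this section we work over $k$, so $v=\zeta$ and $z_i=1$.

For a nonzero homogeneous $x\in A_k$, let $\deg_ix$ be the largest $j$ with $D_i^{(j)}x\ne0$, and put $\operatorname{lead}_ix=D_i^{(j)}x$. Then $\deg_i\operatorname{lead}_ix=0$.

**Lemma 2.** *Products of nonzero homogeneous elements of $A_k$ are nonzero. Moreover, $\deg_i$ is additive and $\operatorname{lead}_i$ is multiplicative up to units.*

*Proof.* Put $n=\deg_ix+\deg_iy$. By (2), $D_i^{(n)}(xy)$ is a unit times $\operatorname{lead}_ix\cdot\operatorname{lead}_iy$, and the higher $D_i^{(n')}$ kill $xy$. If $x$ is not a scalar, then $\deg_ix>0$ for some $i$, because $\mathbf f_k$ is generated by the $\theta_i^{(a)}$. Induction on the degree of $x$ gives $xy\neq0$. The other assertions follow. ∎

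Let $\Sigma(\lambda,\nu)$ be the space of $x\in A_{k,\nu}$ such that $x\mathbf 1_\lambda$ is singular. It has three immediate properties.

* **(a)** It depends on $\lambda$ only modulo $Q_\ell$, since by (4) it depends only on the $\sigma_i^2$.
* **(b)** $\Sigma(\lambda-\nu,\nu')\,\Sigma(\lambda,\nu)\subset\Sigma(\lambda,\nu+\nu')$, by composing homomorphisms.
* **(c)** $f_i^n\in\Sigma(\lambda,n\alpha_i)$ if $n=\ell_i$, or if $n\geq0$ and $n\equiv\langle\lambda+\rho,\alpha_i^\vee\rangle\pmod{\ell_i}$.

To see (c), use (5). If $n=\ell_i$, the binomial coefficient vanishes for $0<a<\ell_i$, and the product vanishes for $a=\ell_i$. In the other case the factor with $j=1$ vanishes.

**Lemma 3.** *For fixed $\lambda$, the dimension of $\Sigma(\lambda,\nu)$ is bounded independently of $\nu$.*

*Proof.* We first record that
$$\langle\nu,\alpha_i^\vee\rangle>0\quad\Longrightarrow\quad\mathbf f_{\mathcal A,\nu}\subset\sum_{n>0}\big(\theta_i^{(n)}\mathbf f_{\mathcal A}+\mathbf f_{\mathcal A}\theta_i^{(n)}\big).\tag{9}$$
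The right side contains every canonical basis element $b$ with $\varepsilon_i(b)>0$ or $\varepsilon_i^*(b)>0$ [Lu, 14.3.2]. Every $b$ of degree $\nu$ satisfies $\varepsilon_i(b)+\varepsilon_i^*(b)\ge\langle\nu,\alpha_i^\vee\rangle$ (Kashiwara–Saito; see [TW, Proposition 1.4]). This proves (9).

Fix $i$, and let $A^<$ be the common kernel of the $D_i^{(n)}$ with $n\ge\ell_i$. We claim that
$$A_k=A^<\oplus A_kf_i^{\ell_i}.$$
The sum is direct by Lemma 2. If $j=\deg_ix\ge\ell_i$, subtracting a suitable multiple of $(\operatorname{lead}_ix)f_i^j$ from $x$ lowers $\deg_i$. So the sum is all of $A_k$. In $M_k(\lambda)$, both summands are stable under every $E_i^{(n)}$: the first by (4), the second by (c).

Suppose that $\langle\nu,\alpha_i^\vee\rangle\ge2\ell_i$ and $x\in\Sigma(\lambda,\nu)$. The component $x_0\in A^<$ of $x$ is killed by all $E_i^{(n)}$ with $n>0$. Assume $x_0\neq0$, and let $j=\deg_ix_0<\ell_i$. Applying $D_i^{(j)}$ to (4) leaves only the term with $b=0$. Hence
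$$D_i'^{(n)}\operatorname{lead}_ix_0=0\quad\text{for all }n>0.$$
The $D_i^{(n)}$ with $n>0$ also kill $\operatorname{lead}_ix_0$. This element has degree $\nu-j\alpha_i$, and $\langle\nu-j\alpha_i,\alpha_i^\vee\rangle>0$. By (9) it is zero, a contradiction.

So $x=yf_i^{\ell_i}$ for some $y$. The map $M_k(\lambda-\ell_i\alpha_i)\to M_k(\lambda)$ is injective by Lemma 2. Together with (a), this gives $y\in\Sigma(\lambda,\nu-\ell_i\alpha_i)$.

Repeating this step reduces us to those $\nu\in Q_+$ with $\langle\nu,\alpha_i^\vee\rangle<2\ell_i$ for all $i$. For these, $(\nu,\nu)$ is bounded by a linear function of $\nu$. So there are only finitely many. ∎

**Proposition 4.** *The functional $\psi$ is injective on every $\Sigma(\lambda,\nu)$.*

*Proof.* Suppose that $0\ne x\in\Sigma(\lambda,\nu)$ and $\psi(x)=0$. Then $\lambda-\nu\in W_\ell\cdot\lambda$, by §2.2.

By (b) and (c), a suitable power of $f_i$ takes a singular vector of weight $\mu$ to one of weight congruent to $s_i\cdot\mu$ modulo $Q_\ell$. So there is a monomial $y$ in the $f_i$ such that $b=yx$ lies in $\Sigma(\lambda,\gamma)$ with $\gamma\in Q_\ell$. By Lemma 2 and (3), we have $b\neq0$ and $\psi(b)=0$.

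Write $\gamma=\sum n_i\ell_i\alpha_i$, with $n_i\ge0$. Then $a=\prod_if_i^{n_i\ell_i}$ also lies in $\Sigma(\lambda,\gamma)$, and $\psi(a)\ne0$. By (a) and (b),
$$\Sigma(\lambda,(n+1)\gamma)\supset\Sigma(\lambda,n\gamma)\,b\ \oplus\ k\,a^{n+1}.$$
The sum is direct because $\psi$ kills the first summand and not the second. Right multiplication by $b$ is injective. Hence $\dim\Sigma(\lambda,n\gamma)\ge n+1$ for all $n$, contradicting Lemma 3. ∎

## 4. Modules with a Verma flag

Fix an orbit $\Lambda$ and a weight $\lambda_0\in\Lambda$. Let $A'$ be $A_R$ with the product $x*y=v^{-\omega(|x|,|y|)}xy$. By (3), $\psi:A'\to R$ is an algebra homomorphism. The algebra $A'$ acts on each $N\in\mathcal O(\Lambda)$ by
$$x*n=v^{-\omega(|x|,\lambda_0-\mu)}xn\qquad(n\in N_\mu).$$

Define
$$\mathbb VN=R_\psi\otimes_{A'}N.$$
For any $R$-module $C$ we have $\mathbb V(M(\lambda)\otimes C)=C$. On each weight space, the projection to $C$ is a unit times $\psi\otimes1$. Objects of $\mathcal O_R^\Delta$ are free over $A'$. So short exact sequences of such objects remain exact after tensoring with $C$ and applying $\mathbb V$. The same holds over localizations of $R$.

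In this section $S$ is $R$ or $R_{\mathfrak p}$.

**Lemma 5.** *Let $N\in\mathcal O_S^\Delta(\Lambda)$ and let $C$ be any $S$-module. If a morphism $f:M\to N\otimes C$ in $\mathcal O(\Lambda)$ satisfies $\mathbb Vf=0$, then $f=0$.*

*Proof.* By induction on the flag we may assume that $N\otimes C=M(\lambda)\otimes_RC$. Consider the map of finite free $R$-modules
$$\big(\psi,(E_i^{(n)})_{i,\,n>0}\big):M(\lambda)_\mu\to R\oplus\bigoplus_{i,\,n>0}M(\lambda)_{\mu+n\alpha_i}.$$
By Proposition 4 it is injective modulo the maximal ideal. It is therefore split injective, and remains injective after tensoring with $C$. So a nonzero singular vector of $M(\lambda)\otimes C$ has nonzero image in $C$. If $f\ne0$, its image contains such a vector, namely any nonzero weight vector of maximal height. ∎

A *lattice* over $S$ is a finite free $S$-module $\mathcal E$ with a decomposition $\mathcal E\otimes K=\bigoplus_{\lambda\in\Lambda}\mathcal E^\lambda$. Morphisms are $S$-linear maps that respect the decompositions. Write $S_\lambda$ for the rank one lattice in degree $\lambda$.

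For $N\in\mathcal O_S^\Delta(\Lambda)$, the isotypic decomposition of $N\otimes K$ makes $\mathbb VN$ a lattice. **The resulting functor to lattices is fully faithful.** Indeed, by semisimplicity over $K$, a morphism $\mathbb VM\to\mathbb VN$ comes from a unique map $M\to N\otimes K$. Its composite with the projection to $N\otimes K/S$ vanishes by Lemma 5.

Put
$$Z_{\mathfrak p}=\Big\{(a_\lambda)\in\prod_{\lambda\in\Lambda}R_{\mathfrak p}\ :\ a_\lambda\equiv a_{s\cdot\lambda}\bmod h_s\text{ for all }\lambda\text{ and all reflections }s\Big\}.$$
This algebra acts componentwise on $\mathcal E\otimes K$. Let $\mathcal V(\Lambda)$ be the category of lattices $\mathcal E$ over $R$ satisfying two conditions.

1. $\mathcal E$ has a filtration whose subquotients, from submodule to quotient, are $R_{\lambda_1},\dots,R_{\lambda_n}$, with $\operatorname{ht}\lambda_1\ge\dots\ge\operatorname{ht}\lambda_n$.
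2. $\mathcal E_{\mathfrak p}$ is stable under $Z_{\mathfrak p}$ for every $\mathfrak p$.

**Proposition 6.** *The functor $\mathbb V$ is an equivalence $\mathcal O_R^\Delta(\Lambda)\to\mathcal V(\Lambda)$.*

*Proof.* Given a lattice $\mathcal E''$ over $S$ and a linear map $e:\mathcal E''\to(K/S)^a$, form the lattice
$$\mathcal E(e)=\{(x,y)\in K^a\times\mathcal E'':x\bmod S^a=e(y)\},$$
with $K^a$ in degree $\lambda$. Every extension of $\mathcal E''$ by $S_\lambda^a$ has this form. If $N$ is the pullback of $a$ copies of (8) along a map $f$, then $\mathbb VN=\mathcal E(\mathbb Vf)$.

*Step 1: over $S=R_{\mathfrak p}$, the essential image consists of the $Z_{\mathfrak p}$-stable lattices.*

Modules decompose according to the classes of §2.2. Stable lattices do too, by the idempotents of $Z_{\mathfrak p}$. Classes with one element are immediate.

For a class $\{\lambda>\mu=s\cdot\lambda\}$, every lattice is $\mathcal E(e)$ for some $e:S_\mu^b\to(K/S)^a$. It is stable exactly when $h_se=0$. Every module is a pullback along some $f:M_S(\mu)^b\to M(\lambda)\otimes(K/S)^a$. By Lemmas 1 and 5, $\mathbb V$ identifies $\operatorname{Hom}(M_S(\mu),M(\lambda)\otimes K/S)$ with a submodule of $K/S$ of length $\operatorname{val}(h_s)$. That submodule is $h_s^{-1}S/S$, which proves Step 1.

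It follows that $\mathbb V$ maps $\mathcal O_R^\Delta(\Lambda)$ into $\mathcal V(\Lambda)$. For the converse, let $\mathcal E\in\mathcal V(\Lambda)$, and let $R_\lambda$ be the first step of its filtration. The quotient $\mathcal E''$ lies in $\mathcal V(\Lambda)$, so $\mathcal E''=\mathbb VM''$ by induction on the rank. Write $\mathcal E=\mathcal E(e)$ with $e:\mathcal E''\to K/R$. We must lift $e$ to a morphism of modules.

*Step 2: local lifts.*

Fix $S=R_{\mathfrak p}$. By Step 1, $\mathcal E_{\mathfrak p}=\mathbb VN$ for some $N$, and $\lambda$ has maximal height in $N$. By full faithfulness, the inclusion of $S_\lambda$ comes from a map $M_S(\lambda)\to N$. As $S_\lambda$ is saturated, the image of $\mathbf 1_\lambda$ is part of a basis of $N_\lambda$. So this map is injective and its cokernel has a Verma flag. By full faithfulness again, the cokernel is $M''_S$.

The first projection $\mathcal E_{\mathfrak p}\to K$ comes from a map $N\to M(\lambda)\otimes K$ extending the inclusion of $M_S(\lambda)$. This induces
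$$f_{\mathfrak p}:M''\to M(\lambda)\otimes K/R_{\mathfrak p},$$
and $\mathbb Vf_{\mathfrak p}$ is the localization $e_{\mathfrak p}$ of $e$.

*Step 3: gluing.*

Almost all $e_{\mathfrak p}$ vanish, so almost all $f_{\mathfrak p}$ vanish by Lemma 5. We obtain a map $f:M''\to M(\lambda)\otimes\bigoplus_{\mathfrak p}K/R_{\mathfrak p}$. Define $C$ by the exact sequence
$$0\to K/R\to\bigoplus_{\mathfrak p}K/R_{\mathfrak p}\to C\to0.$$
The functor $\mathbb V$ kills the composite $M''\to M(\lambda)\otimes C$, so this composite is zero by Lemma 5. Hence $f$ takes values in $M(\lambda)\otimes K/R$, and $\mathbb Vf=e$. The pullback of (8) along $f$ is sent to $\mathcal E$. ∎

**Exactness can be read from the lattices.** For $\mathcal E=\mathbb VN$, put $\mathcal E_{\ge c}=\mathcal E\cap\bigoplus_{\operatorname{ht}\lambda\ge c}\mathcal E^\lambda$. This is $\mathbb V$ of the submodule generated by the weight spaces of height at least $c$, which is a step in an ordered flag. So there is a natural isomorphism
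$$\bigoplus_c\mathcal E_{\ge c}/\mathcal E_{\ge c+1}\cong N/A_+N,\tag{10}$$
where $A_+$ is the augmentation ideal. By the graded Nakayama lemma, a three-term complex of finitely generated graded free $A_R$-modules is short exact if and only if it is short exact modulo $A_+$.

## 5. Proof of Theorem A

### 5.1 The equivalence of categories $\mathcal O$

We apply the preceding sections to both $\zeta$ and $\xi$, over the same ring $R$. The map $\lambda\mapsto\lambda'$ takes a $W_\ell$-orbit $\Lambda$ bijectively to a $W_{m\ell}$-orbit $\Lambda'$. It intertwines the reflections $s_{\alpha,n}$ and multiplies heights by $m$. The elements (6) are unchanged, because the ratios $\ell_\alpha/\ell$ are unchanged. Hence
$$\mathcal V(\Lambda)=\mathcal V(\Lambda').$$

Proposition 6 now gives an $R$-linear equivalence $\Psi$ between the two categories of modules with a Verma flag, with $\Psi M(\lambda)=M(\lambda')$. By (10), $\Psi$ and its inverse preserve short exact sequences.

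By the presentations in §2.2, an object of $\mathcal O_R^\Delta\cap\mathcal O^{\le c}$ is projective in $\mathcal O^{\le c}$ if and only if every short exact sequence in $\mathcal O_R^\Delta\cap\mathcal O^{\le c}$ ending in it splits. So $\Psi$ matches two families of compact projective generators. By Morita theory, it induces equivalences
$$\mathcal O_\zeta^{\le c}(\Lambda)\simeq\mathcal O_\xi^{\le mc}(\Lambda').$$
These agree with $\Psi$ on modules with a Verma flag, by exactness and the same presentations. As they preserve colimits, they are compatible as $c$ grows. We obtain an $R$-linear equivalence $\Psi:\mathcal O_\zeta(\Lambda)\to\mathcal O_\xi(\Lambda')$.

### 5.2 Recovering the finite-dimensional modules

Let $\mathcal O_k\subset\mathcal O$ be the category of modules killed by the maximal ideal of $R$.

**Lemma 7.** *Restriction to $H$ is an exact, fully faithful functor $\mathcal C_\zeta\to\mathcal O_k$. Its image is closed under extensions.*

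*Proof.* Let $B$ be the positive Borel part of $H_k$. Graded $B$-modules are the same as graded modules over the Borel part of Lusztig's form. So restriction from $\mathcal C_\zeta$ to $B$ is bijective on $\operatorname{Hom}$ and $\operatorname{Ext}^1$. This gives full faithfulness.

Let $N\in\mathcal O_k$ be an extension of two objects of $\mathcal C_\zeta$. By the statement about $\operatorname{Ext}^1$, there are $V\in\mathcal C_\zeta$ and a $B$-isomorphism $\phi:V\to N$. We show that $\phi$ is $H$-linear.

The $H_k$-module $\operatorname{Hom}_k(V,N)$ is isomorphic over $B$ to $\operatorname{End}_k(V)\in\mathcal C_\zeta$. So its nonzero singular vectors have dominant weights. The vector $\phi$ is singular of weight $0$, and defines a map $M_k(0)\to\operatorname{Hom}_k(V,N)$.

The kernel of the projection from $M_k(0)$ to the trivial module has its weights in $-Q_+\setminus\{0\}$. None of these is dominant. So the image of this kernel has no nonzero singular vector, and hence is zero. Thus $\phi$ is $H$-invariant, which means that it is $H$-linear. ∎

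**Lemma 8.** *For dominant $\lambda\in\Lambda$, we have $\Psi\nabla_\lambda\cong\nabla_{\lambda'}$.*

*Proof.* Let $R_0=R/(z_1-1,\dots,z_r-1)$, with fraction field $K_0$. In $K_0$ the element $v$ is not a root of unity. So $M(\lambda)\otimes K_0$ is an ordinary Verma module, and its quotient $V$ by the largest submodule with zero $\lambda$-weight space is the simple Weyl module.

The dual Weyl lattice in $V$ is
$$\{w\in V:(\mathbf f^+_{R_0}w)_\lambda\subset R_0\mathbf 1_\lambda\}.$$
It is an $H_R$-submodule, and it contains every $H_R$-submodule whose $\lambda$-weight space is $R_0\mathbf 1_\lambda$. So it is the largest such submodule. Tensoring it with $k$ gives $\nabla_\lambda$.

On $\mathcal O^{\le\operatorname{ht}\lambda}$, the $\lambda$-weight space functor is $\operatorname{Hom}(M(\lambda),-)$. So this construction of $\nabla_\lambda$ uses only the object $M(\lambda)$ and the $R$-linear category. It is therefore preserved by $\Psi$. ∎

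Let $\mathcal C_\zeta(\Lambda)$ be the linkage class of $\Lambda$. It is the smallest full subcategory of $\mathcal O_k$ that contains the $\nabla_\lambda$ with $\lambda\in\Lambda\cap X_+$ and is closed under isomorphisms, kernels and extensions. Indeed, it has these closure properties by Lemma 7. Conversely, any such subcategory contains each $L_\lambda=\ker(\nabla_\lambda\to\nabla_\lambda/L_\lambda)$, by induction on $\lambda$.

A weight $\lambda$ is dominant if and only if $\lambda'$ is. So by Lemma 8, $\Psi$ restricts to an equivalence $\mathcal C_\zeta(\Lambda)\simeq\mathcal C_\xi(\Lambda')$. It matches the simple modules, which are the socles of the $\nabla_\lambda$. It then matches the Weyl modules, which are projective covers in the subcategories truncated by height. Hence it matches the tilting modules. Summing over $\Lambda$ proves Theorem A. ∎

## 6. Proof of Theorem B

Let $k=\mathbb C$.

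### 6.1 Simple modules

Choose $m$ prime to $6$ and so large that Ko's theorem applies to $\xi=e^{\pi i/(m\ell)}$. Then $\ell_\alpha(\xi)=m\ell_\alpha(\zeta)$ for all $\alpha$. Theorem A gives
$$\operatorname{Ext}^i_{\mathcal C_\zeta}(\Delta_\mu,L_\lambda)\cong\operatorname{Ext}^i_{\mathcal C_\xi}(\Delta_{\mu'},L_{\lambda'}).$$
The formula in (F2) is unchanged by dilation. So Ko's theorem for $\xi$ gives $p(L_\lambda)=G_\lambda$, which is part (1). In particular, $L_\lambda$ is pure of parity $\pi(\lambda)$.

The Steinberg decomposition and (F3) now give
$$p(L_\lambda\otimes V_\gamma)=G_\lambda\star\chi_\gamma\qquad\text{for all }\lambda\in X_+.\tag{11}$$

We next check that parity behaves well. For $\nu\in X_\ell$,
$$\pi(\lambda+\nu)-\pi(\lambda)=\sum_{\alpha>0}\langle\nu,\alpha^\vee\rangle/\ell_\alpha,$$
and this is even when $\nu\in Q_\ell$. Also, $\pi(s_i\cdot\lambda)-\pi(\lambda)$ is even exactly when $\ell_i$ divides $\langle\lambda+\rho,\alpha_i^\vee\rangle$. So the relations (1) are homogeneous, $|\lambda\rangle$ has parity $\pi(\lambda)$ for every $\lambda\in X$, and $\star\chi_\gamma$ is a homogeneous operator. By (11), $L_\lambda\otimes V_\gamma$ is pure.

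### 6.2 Lifting the straightening rules

Let $I(\lambda)\in D^b(\mathcal C_\zeta)$ be the derived induction of the character $\lambda$ from the negative Borel subalgebra. For dominant $\lambda$ it is $\nabla_\lambda$.

Call $\lambda$ *mild* if $\langle\lambda+\rho,\beta^\vee\rangle>-\ell_\beta$ for all positive roots $\beta$. Call it *almost mild* if this fails for at most one $\beta$, and $\langle\lambda+\rho,\beta^\vee\rangle>-2\ell_\beta$ for that $\beta$.

**Lemma 9.** *If $\lambda$ is mild, then $I(\lambda)$ is zero or a shift of a dual Weyl module, and $p(I(\lambda))=|\lambda\rangle$.*

*If $\lambda$ is almost mild, then $I(\lambda)$ is an iterated extension of objects $\nabla_\eta[-n]$ whose classes add up to $g'+b'$. Here $g'$ has parity $\pi(\lambda)$, $b'$ has the opposite parity, and*
$$g'-t^{-1}b'=|\lambda\rangle.$$

*Proof.* We use downward induction in the finite set $W\cdot\lambda$. The dominant case is clear. Otherwise, choose $i$ with $a=\langle\lambda+\rho,\alpha_i^\vee\rangle\le0$. If $a=0$, both $I(\lambda)$ and $|\lambda\rangle$ vanish.

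Suppose $a<0$, and put $\lambda_1=s_i\cdot\lambda$. We induce in stages through the minimal parabolic for $i$, whose Weyl and dual Weyl modules we denote by $\Delta^i$ and $\nabla^i$. The first stage gives $\Delta^i_{\lambda_1}[-1]$. If $a\ge-\ell_i$, this rank one Weyl module is simple, so $I(\lambda)=I(\lambda_1)[-1]$.

*Case $-\ell_i<a<0$.* Here $|\lambda\rangle=t|\lambda_1\rangle$. Since $s_i$ permutes the positive roots other than $\alpha_i$, the weight $\lambda_1$ is mild or almost mild whenever $\lambda$ is. So the induction applies. This completes the proof for mild weights.

In the two remaining cases, $\alpha_i$ is the exceptional root and $\lambda_1$ is mild.

*Case $a=-\ell_i$.* Here $|\lambda\rangle=-|\lambda_1\rangle$. Take $g'=0$ and $b'=t|\lambda_1\rangle$.

*Case $a=-\ell_i-j$ with $0<j<\ell_i$.* Put $\lambda_2=\lambda_1-j\alpha_i$. Then $\langle\lambda_2+\rho,\alpha_i^\vee\rangle=\ell_i-j>0$. The inequalities for the other positive roots hold at $\lambda_2$, since it lies on the segment from $\lambda$ to $\lambda_1$. So $\lambda_2$ is mild.

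In rank one there is an exact sequence
$$0\to\nabla^i_{\lambda_2}\to\Delta^i_{\lambda_1}\to\nabla^i_{\lambda_1}\to\nabla^i_{\lambda_2}\to0.$$
So $I(\lambda)$ is an iterated extension of $I(\lambda_2)[-1]$, $I(\lambda_2)[-2]$ and $I(\lambda_1)[-1]$. On the other hand, (1) gives
$$|\lambda\rangle=t|\lambda_1\rangle+t^2|\lambda_2\rangle-|\lambda_2\rangle.$$
Take $g'=t|\lambda_1\rangle+t^2|\lambda_2\rangle$ and $b'=t|\lambda_2\rangle$. ∎

### 6.3 Purity

As in [NP], we first treat the case where $\gamma$ is a minuscule weight or the dominant short root of $\Phi_\ell$. Write $V=V_\gamma$ and $\chi=\chi_\gamma$.

Let $\nu$ be a weight of $V$ and $\beta$ a positive root. Then $\langle\nu,\beta^\vee\rangle\ge-\ell_\beta$, unless $\nu=-\ell_\beta\beta$, when the pairing is $-2\ell_\beta$. So $\mu+\nu$ is almost mild for every dominant $\mu$.

We prove by induction on $\mu\in X_+$ that
$$p(\nabla_\mu\otimes V)=|\mu\rangle\star\chi.\tag{12}$$
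Call the parity $\pi(\mu+\gamma)$ of the right side *good*, and the other parity *bad*. Write $p(\nabla_\mu\otimes V)=g+b$, with $g$ good and $b$ bad. We compute $|\mu\rangle\star\chi$ in two ways.

*First computation.* Complete the inclusion of $L_\mu$ to a triangle $Y\to L_\mu\to\nabla_\mu\to Y[1]$. Then $p(Y)=G_\mu-|\mu\rangle$. So $Y$ is an iterated extension of objects $\nabla_\eta[-n]$ of parity $\pi(\mu)$, with $\eta<\mu$. By induction, $Y\otimes V$ is pure of good parity, with class $p(Y)\star\chi$. By (11), $L_\mu\otimes V$ is also pure of good parity.

Write $\mathsf H^n=\operatorname{Hom}(\Delta_\eta,-[n])$. If $t^n|\eta\rangle$ is good, the long exact sequence becomes
$$0\to\mathsf H^{n-1}(\nabla_\mu\otimes V)\to\mathsf H^n(Y\otimes V)\to\mathsf H^n(L_\mu\otimes V)\to\mathsf H^n(\nabla_\mu\otimes V)\to0.$$
Taking dimensions and using (11), we get
$$g-tb=|\mu\rangle\star\chi.\tag{13}$$

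*Second computation.* By the tensor identity, $\nabla_\mu\otimes V$ is an iterated extension of the objects $I(\mu+\nu)$, where $\nu$ runs over the weights of $V$ with multiplicity. By Lemma 9, it is an iterated extension of shifted dual Weyl modules of total class $g'+b'$, with $g'$ good, $b'$ bad, and
$$g'-t^{-1}b'=|\mu\rangle\star\chi.\tag{14}$$
The long exact sequences of these extensions give
$$g'+b'=g+b+(1+t)(x+y).$$
Here $x$ is good, $y$ is bad, and both have nonnegative coefficients, since they record ranks of connecting maps. Separating parities gives $g'=g+x+ty$ and $b'=b+tx+y$. So (14) reads
$$g-t^{-1}b+(t-t^{-1})y=|\mu\rangle\star\chi.$$

Subtracting (13) yields
$$(t-t^{-1})(b+y)=0.$$
Both $b$ and $y$ have nonnegative coefficients, so $b=0$. Now (13) gives (12). By additivity, part (2) holds for this $V$ and every pure $Y$.

*The general case.* The minuscule representations and the quasi-minuscule representation form a faithful self-dual family for the simply connected group with root system $\Phi_\ell$. So every $V_\gamma$ is a direct summand of a tensor product of the modules just treated.

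Direct summands of pure objects are pure. Hence $-\otimes V_\gamma$ preserves purity and shifts parity by a constant. It therefore induces a $\mathbb Z[t^{\pm1}]$-linear endomorphism of $K_0^R(\mathcal C_\zeta)=\mathcal F$. By (11), this endomorphism agrees with $\star\chi_\gamma$ on the basis $\{G_\lambda\}$, so the two are equal. This proves Theorem B. ∎
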